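\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ber}{\mathrm{Bernoulli}}

\title{Space--Entropy Lower Bounds for Random Sampling via Pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the space lower bounds of Draper and Saad for exact
random sampling from fair bits. They showed that a sampler which wastes at
most $\eps$ bits per output needs $1/\eps$ states if it handles all discrete
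distributions, and $(1/\eps)^{1/5.116201-o(1)}$ states if it handles
$\Ber(1/3)$. Their proof assigns an information content to each state by
solving a system of difference constraints. Ours needs no such construction.
The first bound holds because a sampler with $N$ states must read a bit at
least once in every $N$ rounds. The second follows by deleting cycles from an
execution and applying the same published estimate on rational approximations
to $\log_2 3$ that they use.

Two further results are not needed for this proof. An elementary argument
replaces the Kleinbock--Margulis theorem in their bound for almost every
distribution on $k$ outcomes, and gives the exponent $1/3$ in place of
$1/(k+1)$. A matching construction shows that $1/\eps$ states is optimal up to
logarithmic factors, and that the estimate on $\log_2 3$ cannot be avoided,
because the bound for $\Ber(1/3)$ implies it.
\end{abstract}

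\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

An \emph{online random sampler} turns independent fair bits into discrete
random variables $X_1,X_2,\dots$. In round $i$ it is handed a distribution
$p_i$, reads some bits, and outputs an exact sample $X_i\sim p_i$. It may carry
a state from one round to the next, in order to save randomness that it has
read but not yet used.

\paragraph{Complexity}
Let $T(n)$ be the expected number of bits read in the first $n$ rounds. Knuth
and Yao~\cite{ky} showed that $T(n)\ge H(X_1,\dots,X_n)$, where $H$ is the
Shannon entropy, and that unbounded memory suffices to come within two bits of
this bound. We consider samplers with
\begin{equation}
T(n)\le H(X_1,\dots,X_n)+\eps n+o(n),
\label{eq:cost}
\end{equation}
and ask how their number of states $N$, or their \emph{persistent space}
$\log N$, must grow as the \emph{entropy loss bound} $\eps$ tends to zero.

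\paragraph{Main Result on Space--Entropy Lower Bounds}
Randomness recycling achieves \eqref{eq:cost} with $O(\log(1/\eps))$ bits of
persistent space~\cite{ds-rr,dhs}. Draper and Saad conjectured a matching lower
bound in~\cite{ds-rr}, and later proved the following.

\begin{theorem}[Draper and Saad~\cite{ds}]
\label{thm:main}
Consider an online random sampler for a family $\D$ of distributions, with $N$
states and entropy loss bound $\eps>0$. If $\D$ contains all discrete
distributions, then $\log N=\Omega(\log(1/\eps))$. More precisely:
\begin{enumerate}
\item[\textup{(1.1)}] If $\Ber(1/3)\in\D$, then
$\log N\ge(1/5.116201-o(1))\log(1/\eps)$.
\item[\textup{(1.2)}] If $\Ber(1/(2^m+1))\in\D$ for infinitely many $m\in\N$,
then $N\ge1/\eps$.
\end{enumerate}
\end{theorem}

Our main contribution is a proof of Theorem~\ref{thm:main} that consists of one
short pumping lemma and one paragraph for each part. The general statement and
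(1.2) use no outside result. The constant in (1.1) comes from number theory, as
it does in~\cite{ds}. Call $\mu>0$ \emph{admissible} if for every $\delta>0$
there is $c_\delta>0$ such that
\begin{equation}
\frac ba-\log3\ \ge\ c_\delta\,a^{-\mu-\delta}
\qquad\text{for all integers $a\ge1$ and $b\ge a\log 3$.}
\label{eq:admissible}
\end{equation}
A theorem of Bondareva, Luchin, and Salikhov~\cite{bls}, stated in
Section~\ref{sec:diophantine}, shows that $5.116201$ is admissible.

Draper and Saad also prove a lower bound of $(1/(k+1)-o(1))\log(1/\eps)$ bits
for almost every distribution on $k$ outcomes. They use the theorem of
Kleinbock and Margulis~\cite{km} on Diophantine approximation on manifolds. The
pumping lemma and a count of pairs give an elementary proof, with a better
constant when $k\ge3$.

\begin{theorem}
\label{thm:iid}
Fix $k\ge2$. For Lebesgue-almost every distribution $p$ on $k$ outcomes, every
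sampler for $p$ with $N$ states and entropy loss bound $\eps$ satisfies
$\log N\ge(1/3-o(1))\log(1/\eps)$.
\end{theorem}

One might hope to remove the number theory from (1.1) as well. Our last result
shows that any proof of (1.1) also proves \eqref{eq:admissible} with
$\mu=5.116201$. It further shows that the optimal space for arbitrary
distributions is $(1+o(1))\log(1/\eps)$ bits. The leading constant was left
between $1$ and $2$ in~\cite[\S9]{ds}.

\begin{theorem}
\label{thm:tight}
The bounds in Theorem~\ref{thm:main} have the following converses.
\begin{enumerate}
\item[\textup{(3.1)}] Let $\mu>0$. The bound
$\log N\ge(1/\mu-o(1))\log(1/\eps)$ holds for all $\Ber(1/3)$ samplers if and
only if $\mu$ is admissible.
\item[\textup{(3.2)}] For $0<\eps\le1/2$, there is a sampler for all
distributions on $\N$ with entropy loss bound $\eps$ and
$O(\eps^{-1}\log^2(1/\eps))$ states.
\end{enumerate}
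\end{theorem}

\paragraph{Organization}
Section~\ref{sec:background} compares our argument with the original one, and
Section~\ref{sec:preliminaries} gives the model.
Sections~\ref{sec:cycles} and~\ref{sec:bernoulli} contain the whole proof of
Theorem~\ref{thm:main}. Theorems~\ref{thm:iid} and~\ref{thm:tight} are proved in
Sections~\ref{sec:iid} and~\ref{sec:upper}. Related work and open questions
follow in Sections~\ref{sec:related} and~\ref{sec:open}.

\section{Background on Random Sampling}
\label{sec:background}

\subsection{The Existing Proof}

A sampler can output more information in a round than it reads, by drawing on
its state. To account for this, Draper and Saad~\cite[\S\S4--5]{ds} construct a
potential function on the states. They weight each pair of states by the
infimum of the losses of the transitions between them. They rule out negative
cycles, invoke the feasibility theorem for difference constraints, and prove
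that the resulting shortest-path potential is nonnegative. They then split each
block of $N$ rounds into a path, a cycle, and another path. The potential bounds
the loss on the paths, a fractional part bounds the loss on the cycle, and the
potential telescopes over the blocks. Both parts of Theorem~\ref{thm:main} are
obtained by estimating the fractional part.

\subsection{Proof Idea}

Suppose that a sampler with $N$ states produces $N$ consecutive coin tosses
without reading a bit. Some state repeats, so the sampler is caught in a
deterministic loop and its output is periodic from then on. An exact sampler
cannot do this with positive probability. It therefore reads at least $1/N$
bits per toss, however biased the coin is. For a very biased coin almost all of
this is waste, so $\eps\ge1/N$.

For $\Ber(1/3)$ we observe that cutting a cycle out of an execution leaves
another execution from the initial state. No such execution outputs more
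information than it reads. Hence the total loss is at least the loss on the
cycles we cut out, and the paths between them need no analysis.

Three ingredients come from~\cite{ds}: finding a cycle by the pigeonhole
principle, repeating it to contradict exactness, and relating its loss to
rational approximations of $\log3$. The informal discussion
in~\cite[\S2.4]{ds} also notes that a transition from a state to itself must
read a bit. The savings come from counting bits and deleting cycles. These
remove the potential altogether, and remove fractional parts from (1.2).

\section{Preliminaries}
\label{sec:preliminaries}

We use the model of~\cite[\S3]{ds} without change.

\begin{notation}
We write $\log$ for the base-two logarithm, $\ln$ for the natural logarithm,
$|\mathbf c|$ for the length of a bit string, and $\|y\|$ for the distance from
$y\in\R$ to the nearest integer. The $o(1)$ terms in
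Theorems~\ref{thm:main}--\ref{thm:tight} tend to zero with $\eps$ and do not
depend on the sampler. In Theorem~\ref{thm:iid} the term may depend on $p$.
\end{notation}

\begin{definition}
\label{def:sampler}
Let $\D$ be a family of distributions on $\N$, and let $\St$ be a set of states
with initial state $s_0$. An \emph{online random sampler} is a partial function
$f:\D\times\St\times\{0,1\}^*\rightharpoonup\N\times\St$. Here
$f(p,s,\mathbf c)=(x,s')$ means that, given the target $p$ in state $s$, the
sampler outputs $x$ and moves to $s'$ upon reading $\mathbf c$. We require two
properties.
\begin{itemize}
\item \emph{Prefix free and exhaustive:} for each $p$ and $s$, the strings
$\mathbf c$ on which $f$ is defined form a prefix-free set with
$\sum_{\mathbf c}2^{-|\mathbf c|}=1$.
\item \emph{Exact:} started at $s_0$ with fair input bits and any targets
$p_1,\dots,p_n\in\D$, the sampler outputs $x_1,\dots,x_n$ with probability
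$\prod_ip_i(x_i)$.
\end{itemize}
\end{definition}

\begin{definition}
If round $i$ reads $\mathbf c_i$ and outputs $x_i$, the \emph{information loss}
of the first $n$ rounds is $\sum_{i\le n}(|\mathbf c_i|-\log(1/p_i(x_i)))$. The
sampler has \emph{entropy loss bound} $\eps$ if, for every sequence of targets,
the expected information loss is at most $\eps n+o(n)$.
\end{definition}

For targets of finite entropy this is condition \eqref{eq:cost}. The lower
bounds are trivial when $\St$ is infinite, so we assume that $N=|\St|$ is
finite.

\section{State Space Cycles and Information Loss}
\label{sec:cycles}

Fix $p\in\D$ and use it as the target in every round. A \emph{transition} is a
tuple $(s,\mathbf c,x,s')$ with $f(p,s,\mathbf c)=(x,s')$. A \emph{walk} is a
finite sequence of transitions, each starting in the state where the previous
one ends. A \emph{run} is a possibly empty walk from $s_0$. A \emph{cycle} is a
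nonempty walk that ends where it starts. By the pigeonhole principle, any $N$
consecutive transitions contain a cycle.

For a walk $w$, let $B(w)$ be the number of bits it reads, let $I(w)$ be the sum
of $\log(1/p(x))$ over its outputs, and let $\ell(w)=B(w)-I(w)$ be its loss. All
three are additive under concatenation.

\begin{lemma}[Pumping]
\label{lem:pumping}
Every run has nonnegative loss. If $uvw$ is a run and $v$ is a cycle, then $uw$
is a run and $\ell(v)\ge0$.
\end{lemma}

\begin{proof}
The sampler follows a given run $r$ with probability $2^{-B(r)}$. This is at
most the probability of producing the outputs of $r$, which is $2^{-I(r)}$ by
exactness. Thus $\ell(r)\ge0$. Since $v$ ends where it starts, $uv^jw$ is a run
for every $j\ge0$. Hence $\ell(uw)+j\,\ell(v)\ge0$ for every $j\ge0$, which
forces $\ell(v)\ge0$.
\end{proof}

\section{Lower Bound for Bernoulli Outputs}
\label{sec:bernoulli}

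\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1.2), let $p=\Ber(\theta)\in\D$ with $0<\theta<1$. Any $N$ consecutive
transitions of a run contain a cycle $v$, and $B(v)\ge I(v)>0$ by
Lemma~\ref{lem:pumping}. So the sampler reads at least one bit in every $N$
rounds, and
\[
\lfloor n/N\rfloor\le T(n)\le nH(p)+\eps n+o(n).
\]
Dividing by $n$ and letting $n\to\infty$ gives $1/N\le H(p)+\eps$. Now let
$\theta=1/(2^m+1)$ tend to $0$. Then $H(p)\to0$, so $N\ge1/\eps$. This proves
(1.2), and with it the general statement.

For (1.1), let $p=\Ber(1/3)$, and let $\gamma$ be the least nonnegative value of
$b/a-\log3$ over integers $b$ and $1\le a\le N$. Each output contributes $\log3$
or $\log3-1$ to $I$. So a cycle of length $a\le N$ in a run has loss $b-a\log3$
for some integer $b$. This loss is nonnegative by Lemma~\ref{lem:pumping}, and
hence is at least $\gamma a$. Given a run of length $n$, delete cycles of length
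at most $N$, one at a time, until fewer than $N$ transitions remain. What
remains is a run and so has nonnegative loss. The original run therefore has
loss at least $\gamma(n-N)$. Taking expectations and letting $n\to\infty$ gives
$\eps\ge\gamma$. If $\mu$ is admissible, then \eqref{eq:admissible} gives
$\eps\ge c_\delta N^{-\mu-\delta}$ for every $\delta>0$, and so
\[
\log N\ge(1/\mu-o(1))\log(1/\eps).
\]
Taking $\mu=5.116201$ proves (1.1).
\end{proof}

The proof of (1.2) does not use the form of the numbers $1/(2^m+1)$. It applies
to any family that contains $\Ber(\theta)$ for arbitrarily small $\theta>0$.

\subsection{Constant Factors and Diophantine Approximation}
\label{sec:diophantine}

The only outside result used above is the following one, which is also the
source of the constant in~\cite{ds}.

\begin{theorem}[{\cite[Theorem 1]{bls}}]
\label{thm:bls}
For every $\delta>0$ there is $Q_0$ such that
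\[
|q_0+q_1\ln2+q_2\ln3|\ge Q^{-4.116201-\delta}
\]
for all integers $q_0,q_1,q_2$ with $Q=\max\{|q_1|,|q_2|\}\ge Q_0$.
\end{theorem}

To deduce that $5.116201$ is admissible, it suffices to consider
$b=\lceil a\log3\rceil$. Take $(q_0,q_1,q_2)=(0,b,-a)$, so that $a\le Q\le2a$,
and divide by $a\ln2$. The finitely many $a<Q_0$ affect only $c_\delta$, since
$\log3$ is irrational.

\section{Lower Bound for i.i.d.\ Outputs}
\label{sec:iid}

The proof in~\cite[\S7]{ds} shows that \emph{every} short cycle has a noticeable
loss, which requires a lower bound on linear forms in $k$ logarithms. We only
show that a \emph{typical} stretch of a run contains \emph{one} such cycle. A
condition on a single number is enough for this.

Let $p$ be a distribution with $p(0),p(1)>0$, and let $X_1,X_2,\dots$ be
i.i.d.\ with law $p$. Put
\[
\beta=\log\frac{p(0)}{p(1)},\qquad
\eta_M=\frac12\min_{1\le q\le M}\|q\beta\|,\qquad
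W_j=\sum_{i=1}^j\log\frac1{p(X_i)},
\]
where $q$ and $M$ are integers.

\begin{lemma}[Output information is rarely near an integer]
\label{lem:spread}
There is a constant $C=C(p)$ such that, for all $M\ge1$ and $j\ge0$,
\[
\Prob(\|W_j\|<\eta_M)\le\frac1M+\frac C{\sqrt{j+1}}.
\]
\end{lemma}

\begin{proof}
Let $\sigma=p(0)+p(1)$. Condition on the positions and values of those of
$X_1,\dots,X_j$ that lie outside $\{0,1\}$, and let $R$ be the number of other
positions. Then $W_j=z+A\beta$, where $z$ is fixed and
$A\sim\mathrm{Binomial}(R,p(1)/\sigma)$ counts the ones. Let
$Z=\{a\in\Z:\|z+a\beta\|<\eta_M\}$. Distinct $a,a'\in Z$ satisfy
$\|(a-a')\beta\|<2\eta_M$, so they differ by more than $M$.

The binomial law is unimodal, so each set $V_y=\{a:\Prob(A=a)>y\}$ consists of
consecutive integers. Thus $|Z\cap V_y|\le|V_y|/M+1$. With
$\pi=\max_a\Prob(A=a)$, we obtain
\[
\Prob(A\in Z)=\int_0^\pi|Z\cap V_y|\,dy\le\frac1M+\pi.
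\]
Stirling's formula gives $\pi\le C'/\sqrt{R+1}$ for some $C'=C'(p)$. Finally,
average over $R\sim\mathrm{Binomial}(j,\sigma)$, using
$\E[(R+1)^{-1/2}]^2\le\E[(R+1)^{-1}]\le1/(\sigma(j+1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
For $\delta>0$ and $q\ge1$, the set of $\beta\in[0,1]$ with
$\|q\beta\|<q^{-1-\delta}$ has measure at most $2q^{-1-\delta}$, which is
summable in $q$. By the Borel--Cantelli lemma, almost every real $\beta$ has the
following property: for every $\delta>0$ there is $c>0$ with
\begin{equation}
\eta_M\ge cM^{-1-\delta}\qquad(M\ge1).
\label{eq:generic}
\end{equation}
Label the outcomes $0,\dots,k-1$. When $p(2),\dots,p(k-1)$ are fixed, the map
$p(0)\mapsto\beta$ is a diffeomorphism from an interval onto $\R$. By Fubini's
theorem, \eqref{eq:generic} holds for almost every $p$. Fix such a $p$.

Set $M=\lceil2+8C\rceil N$ and $L=M^2$. Run the sampler on $p$, and let $S_t$ be
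its state after $t$ rounds. Consider a block of $L$ consecutive times. Call an
ordered pair $(t,t')$ of times in the block \emph{close} if
$\|W_{t'}-W_t\|<\eta_M$. The outputs are i.i.d., so by Lemma~\ref{lem:spread}
the expected number of close pairs is at most
\[
\frac{L^2}M+2L\sum_{j=0}^{L-1}\frac C{\sqrt{j+1}}
\le\frac{L^2}M+4CL^{3/2}
=(1+4C)\frac{L^2}M\le\frac{L^2}{2N}.
\]
By Markov's inequality, with probability at least $1/2$ there are fewer than
$L^2/N$ close pairs. By the Cauchy--Schwarz inequality, there are always at
least $L^2/N$ ordered pairs with $S_t=S_{t'}$. So with probability at least
$1/2$, some pair with $S_t=S_{t'}$ is not close. Then $t\ne t'$, and we may take
$t<t'$. The transitions between these times form a cycle. Its loss is
nonnegative by Lemma~\ref{lem:pumping} and equals an integer minus
$(W_{t'}-W_t)$, so it is at least $\eta_M$.

Split the times $0,\dots,nL-1$ into $n$ blocks, and delete one such cycle from
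each block that has one. The cycles are disjoint, and what remains is a run.
The expected loss of $nL$ rounds is therefore at least $n\eta_M/2$. Letting
$n\to\infty$ gives
\[
\eps\ge\frac{\eta_M}{2M^2}\ge\frac c2\,M^{-3-\delta}.
\]
The theorem follows, since $M/N$ depends only on $p$ and $\delta>0$ is
arbitrary.
\end{proof}

\section{Matching Upper Bounds}
\label{sec:upper}

Both parts of Theorem~\ref{thm:tight} come from one construction, which combines
two known ideas. As in randomness recycling~\cite{ds-rr,dhs}, unused randomness
is a uniform point of an interval $[0,M)$, and $M$ is kept bounded by rounding.
As in the method of Knuth and Yao~\cite{ky}, probabilities are split into powers
of two. The sampler then only has to remember which of $O(\log M)$ dyadic blocks
contains the point, because the remaining digits of the point have not been
read yet.

\begin{lemma}[Samplers from rational approximations]
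\label{lem:construction}
Let $a\ge1$ be an integer and let $0<\gamma\le1/9$. Suppose that for every
$p\in\D$ and every $x$ with $p(x)>0$ there is an integer $b$ with
\begin{equation}
\gamma\le\frac ba-\log\frac1{p(x)}\le2\gamma.
\label{eq:approx}
\end{equation}
Then $\D$ has a sampler with $O(a\log(1/\gamma))$ states and entropy loss bound
$O(\gamma\log(1/\gamma))$. The implied constants are absolute.
\end{lemma}

\begin{proof}
\emph{States.}
Put $J=\lceil\log(2/\gamma)\rceil$ and $M_t=\lfloor2^{J+t/a}\rfloor$ for
$t=0,\dots,a-1$. Since $2^{-J}\le\gamma/2\le1-2^{-\gamma}$,
\begin{equation}
2^{J+t/a-\gamma}\le M_t\le2^{J+t/a}.
\label{eq:round}
\end{equation}
A \emph{dyadic interval} is one of the form $[i2^j,(i+1)2^j)$ with $i,j\in\Z$.
The maximal dyadic intervals inside $[0,M_t)$, called \emph{blocks}, partition
it. There is one block of length $2^j$ for each term $2^j$ in the binary
expansion of $M_t$, and we create a state $(t,j)$ for it. This gives at most
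$a(J+1)$ states. The initial state is $(0,J)$, the only state with $t=0$.

\emph{Transitions.}
Fix $t$ and $p$. For each $x$ with $p(x)>0$, choose $b$ as in \eqref{eq:approx}
and write $t-b=t'+ga$ with $g\in\Z$ and $0\le t'<a$. By \eqref{eq:approx} and
\eqref{eq:round},
\[
r:=\frac{2^gM_{t'}}{p(x)M_t}\in[2^{-3\gamma},1].
\]
Split $p(x)M_t$ into \emph{pieces} labelled $x$, as follows. The \emph{main}
pieces have lengths $2^{g+j'}$, one for each term $2^{j'}$ of $M_{t'}$. The
\emph{spare} pieces are the terms of a binary expansion of the remainder
$(1-r)p(x)M_t$.

Over all $x$, the pieces have total length $M_t$, so only finitely many exceed
any given positive length. Lay them end to end from $0$ in nonincreasing order
of length. Each starts at a multiple of its own length. They therefore
partition $[0,M_t)$ into dyadic intervals, each lying inside a block.

In state $(t,j)$, the sampler starts from its block and uses input bits to pass
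to the left or right half, until the current interval is a piece. This rule is
prefix free and exhaustive, because the pieces inside the block partition it.
The sampler outputs the label of the piece. It moves to $(t',j')$ if the piece
is the main piece of length $2^{g+j'}$, and to $(0,J)$ if the piece is spare.

\emph{Exactness.}
We claim that, given the outputs so far and the current $t$, the state is
$(t,j)$ with probability $2^j/M_t$. This holds initially. If it holds before a
round, then under the same conditioning each piece of length $\lambda$ is
selected with probability $\lambda/M_t$. So the output is $x$ with probability
$p(x)$. Condition also on $x$ and on whether the piece is main or spare. In the
first case the new state is $(t',j')$ with probability $2^{j'}/M_{t'}$. In the
second it is $(0,J)$ with probability $1=2^J/M_0$. Averaging over the old $t$
and the two cases proves the claim after the round. By induction, the sampler is
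exact.

\emph{Loss.}
Let $h(t,j)=\log(M_t/2^j)\in[0,J+1]$. A round that goes from $s=(t,j)$ to $s'$
through a piece of length $\lambda$ and label $x$ reads $\log(2^j/\lambda)$
bits. Its loss is thus
\[
h(s')-h(s)+\Delta,\qquad\text{where }\
\Delta=\log\frac{p(x)M_t}\lambda-h(s').
\]
For a main piece, $\Delta=\log(1/r)\le3\gamma$. For a spare piece,
$\Delta=\log(1/y)$, where $y=\lambda/(p(x)M_t)$ is the probability of the piece
given $t$ and $x$. Number the spare pieces with label $x$ by $i=0,1,\dots$ in
decreasing order of length. Then $y_i\le(1-r)2^{-i}\le3\gamma2^{-i}$. Since
$y\log(1/y)$ is increasing on $(0,1/3]$,
\[
\E[\Delta\mid t,x]
\le3\gamma+\sum_{i\ge0}3\gamma2^{-i}\Bigl(i+\log\frac1{3\gamma}\Bigr)
=O(\gamma\log(1/\gamma)).
\]
Over $n$ rounds the $h$ terms sum to at most $J+1$, which proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The ``if'' direction of (3.1) was proved in Section~\ref{sec:bernoulli}.
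Conversely, assume the space bound, and let $a\ge1$ and $b$ be integers with
$\gamma:=b/a-\log3\in(0,1/9]$. For $\Ber(1/3)$, condition \eqref{eq:approx}
holds with numerators $b$ and $b-a$. Applying the space bound to the sampler of
Lemma~\ref{lem:construction} gives
\[
\log a\ge(1/\mu-o(1))\log(1/\gamma)\qquad\text{as }\gamma\to0.
\]
So for each $\delta>0$ there is $\gamma_0\in(0,1/9]$ such that $\gamma<\gamma_0$
implies $\gamma\ge a^{-\mu-\delta}$. This proves \eqref{eq:admissible} with
$c_\delta=\gamma_0$.

For (3.2), take $a\ge9$ and $\gamma=1/a$. Every closed interval of length $1/a$
contains a multiple of $1/a$, so \eqref{eq:approx} can be met for every $p$ and
$x$. We obtain $O(a\log a)$ states and entropy loss bound $O((\log a)/a)$. Now
choose $a=\lceil K\eps^{-1}\log(1/\eps)\rceil$ for a large absolute constant
$K$.
\end{proof}

\section{Related Work}
\label{sec:related}

\paragraph{Entropy-Efficient Sampling}
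The samplers of Knuth and Yao~\cite{ky} and of Han and Hoshi~\cite{hh} lose
$O(1)$ bits in total, but need unbounded memory. Kozen and Soloviev~\cite{ks}
trade memory against loss by batching. Randomness recycling~\cite{ds-rr,dhs}
reduces the persistent space to $(2+o(1))\log(1/\eps)$ bits, as explained
in~\cite[\S8]{ds}. The proof in~\cite{ds} is the only earlier proof of
Theorem~\ref{thm:main} that we know of.

\paragraph{Pumping and Cycle Means}
Repeating or deleting a cycle is the classical pumping argument for finite
automata, which goes back to Rabin and Scott~\cite{rs}. Bounding the weight of a
long walk by stripping off short cycles is standard in the study of minimum
cycle means; see Karp~\cite{karp}.

\paragraph{Lower Bounds in Coding Theory}
Hu, Yamamoto, and Honda~\cite[Theorem 6]{hyh} show that their almost
instantaneous codes with $m$ code trees have worst-case redundancy at least
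$1/m$. This is a close analogue of (1.2), with unique decodability in the role
of exactness.

\paragraph{Irrationality Exponents}
Any better estimate for $\log3$ improves (1.1) with no change to the proof. A
recent preprint of Chudnovsky~\cite[Corollary 11.5]{chud1} states a bound that
makes $\mu=3$ admissible. A later one~\cite{chud2} announces the best possible
exponent for linear forms in logarithms of rational numbers. None of our results
depends on these preprints. The continued fraction convergents above $\log3$
show that no $\mu<2$ is admissible. By (3.1), admissibility of $\mu=2$ would
make $1/2$ the optimal constant for $\Ber(1/3)$.

\section{Open Questions}
\label{sec:open}

\paragraph{Distribution Dependence}
For almost every distribution on $k$ outcomes, Theorems~\ref{thm:iid}
and~\ref{thm:tight} place the coefficient of $\log(1/\eps)$ between $1/3$ and
$1$. We do not know its value, or how it depends on $k$.

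\paragraph{Logarithmic Factors and Runtime}
For arbitrary distributions, the upper and lower bounds on the number of states
differ by a factor of $O(\log^2(1/\eps))$. Moreover,
Definition~\ref{def:sampler} does not charge for computation within a round, and
the sampler of Section~\ref{sec:upper} uses exact binary expansions of the
probabilities. It remains open whether $(1+o(1))\log(1/\eps)$ bits of persistent
space can be achieved with the oracle access and running time of~\cite{dhs}.

\end{document}
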